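\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\lk}{\operatorname{lk}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Compaction of Circuits for a Topological Quantum Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of a circuit on a topological quantum computer is the volume of lattice that its defects occupy. We determine this volume, up to a constant factor, for generic circuits of commuting few-qubit phase gates. Any $m\ge n$ two-qubit phase gates on $n$ qubits fit in volume $O(n\sqrt m)$, where earlier methods give $O(m\sqrt n)$ or $O(n^2)$. Once $m/n$ exceeds a constant, almost every such circuit needs volume $\Omega(n\sqrt m)$, however its defects are deformed, bridged or rewritten. We prove the corresponding tight bound for $k$-qubit gates, for every fixed $k$. We also revisit two standard small circuits. The CNOT, previously compacted to 16 cells and then to 12, fits in a box of 6 cells if the control may move sideways by one cell, and no smaller box suffices. With both qubits fixed in place the minimum is exactly 12. The defect network for 15-to-1 state distillation, originally drawn in 384 cells, fits in 30, excluding any space for conditional corrections.
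\end{abstract}

\section{Introduction}

A large quantum computer will spend most of its hardware on error correction. Topological schemes are attractive because they tolerate high error rates and need only local interactions \cite{RHG07,FG09}. In the defect-based scheme the hardware supplies a uniform three-dimensional lattice, and a program is a network of holes cut through it. Two axes of the lattice measure qubits and the third measures time. A compiler should therefore look for the smallest network that performs the required operation.

Devitt and Nemoto \cite{DN12} presented this problem through two examples. They deformed a CNOT from 126 logical cells to 16, and proposed a distillation circuit of 384 cells as the next target. Fowler and Devitt \cite{FD12} gave a CNOT of volume 12 and used bridging to reduce distillation to 192. Later work automated the deformations \cite{PF13}, reached 125 for distillation through the ZX-calculus \cite{HEMN20}, and compacted the same encoder with computer verification \cite{TSRB24}. A restricted form of the optimisation problem is NP-hard \cite{W23}.

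For large circuits, the best general guarantees we know of come from routing. One layer of gates on $n$ qubits can be performed in volume $O(n^{3/2})$, which is optimal in the worst case \cite{ACG94,BKS22}. A circuit of $m$ gates that fill their layers thus costs $O(m\sqrt n)$. This bound is also the one used when the gates commute \cite{BMS17,PRFL26}. Alternatively, a swap network applies any unordered set of $k$-qubit gates in volume $O(n^k)$, which is optimal for complete sets \cite{OHRW19}. Swap strategies adapted to particular instances on grids are studied in \cite{DE26}.

In this paper we show that the true volume of $m$ commuting $k$-qubit phase gates is generically
\begin{equation}\label{eq:law}
\Theta\!\left(m\,\big(n^k/m\big)^{1/(2k-2)}\right).
\end{equation}
This is polynomially smaller than both earlier bounds whenever $n^{1+\delta}\le m\le n^{k-\delta}$ for a fixed $\delta>0$. For example, when $k=2$ and $m=n^{3/2}$, both give $n^2$, while \eqref{eq:law} is $n^{7/4}$. The upper bound holds for every circuit of this kind. The lower bound holds against every defect network with the same function, whatever its topology. We also find the exact optimum for the CNOT and give a distillation network of volume 30.

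Several of our tools have classical origins. Sorting interactions by the blocks containing their participants is standard in distributed computing \cite{DLP12}. Bounding volume by the information crossing a surface goes back to work on network layout \cite{KB67,T79,LR86}, and bounding the work that a small memory supports goes back to \cite{HK81}. What we add is a schedule that tolerates arbitrarily uneven circuits, and a counting argument over all length scales that loses no logarithmic factor.

\section{Background}

\subsection{Cells and defects}

We measure volume in logical cells, as in \cite{DN12,FD12}. A box of $L_x\times L_y\times L_t$ cells has one \emph{primal site} at each integer point $(x,y,t)$ with $0\le x<L_x$, $0\le y<L_y$ and $0\le t<L_t$. Each cell also has a \emph{dual site}, displaced by $(\frac12,\frac12,\frac12)$. The physical size of a cell is set by the code distance, so that defects running between sites have the required thickness and separation.

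A \emph{geometry} consists of a set $P$ of unit edges between primal sites, a set $D$ of unit edges between dual sites, and some primal \emph{legs}. An input leg enters a site of the first layer from below. An output leg leaves a site of the last layer upwards. An input or output qubit is a pair of legs at adjacent sites. Defects may branch, and some edges of $P$ may be marked as \emph{injection points}. The volume is $L_xL_yL_t$.

\subsection{Commuting circuits}

Let $G$ be a family of $m$ distinct non-empty subsets of $\{1,\dots,n\}$, each of size at most $k$. We call its members \emph{gates} and identify them with vectors in $\F^n$. They define the operation
\begin{equation}\label{eq:U}
\ket z\mapsto\exp\Big(i\sum_{g\in G}\theta_g\,(g\cdot z)\Big)\ket z ,
\end{equation}
where $g\cdot z\in\{0,1\}$ is the parity of the bits of $z$ in $g$. Up to a global phase, every product of diagonal $k$-qubit gates has this form. Like a distillation circuit, \eqref{eq:U} is a CNOT network that delivers one parity to each injection point.

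\section{Topological computation as flow}

The action of a geometry is determined by its correlation surfaces \cite{RHG07,FG09,TSRB24}. We restate this standard rule in a form that is easy to check by hand.

A \emph{flow} $f$ assigns a value in $\F$ to each edge of $P$ and each leg, with sum zero at every primal site. A \emph{dual cycle} $\gamma$ is a subset of $D$ having even degree at every site. The linking number $\lk(f,\gamma)$ is the total flow through any set of dual unit squares with boundary $\gamma$. It does not depend on the set chosen, because flow is conserved. A flow is \emph{allowed} if it is equal on the two legs of each input qubit and
\begin{equation}
\lk(f,\gamma)=0\quad\text{for every dual cycle }\gamma .
\end{equation}
Up to normalisation and Pauli corrections, the geometry applies
\begin{equation}\label{eq:rule}
\sum_{f\ \mathrm{allowed}}\exp\Big(i\sum_{g}\theta_gf_g\Big)\,|f_{\rm output}\rangle\langle f_{\rm input}| ,
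\end{equation}
where $f_g$ is the flow through injection point $g$.

To recover the usual description, note that the constraints come from dual correlation surfaces, which enclose primal sites or span dual cycles. The allowed flows are the boundaries of primal correlation surfaces: by Alexander duality, a cycle bounds a surface avoiding $D$ exactly when it has even linking with every cycle of $D$. We label basis states by their flow. A pair of defects starting from nothing is then $\ket0$, and a horseshoe prepares $\ket+$ or measures $X$. The labelling in \cite{DN12} differs by a Hadamard on every qubit, which reverses each CNOT and changes no volume.

We say that a geometry \emph{realises} $G$ if it has one injection point for each gate, every input $z$ extends to an allowed flow, and every such flow has $f_g=g\cdot z$ for all $g$ and has $z_j$ on both output legs of qubit $j$. Realisation of the CNOT is defined in the same way, with no injection points and with $(u,w)\mapsto(u,u+w)$. These definitions refer only to function. They admit any deformation, bridging, resynthesis of the CNOT network or use of ancillas.

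\section{Compactifying circuits}

\subsection{The CNOT}

As in \cite{RHG07}, we build the gate from primal junctions and one dual ring. The whole structure can be placed in a single layer (Fig.~\ref{fig:plans}, left).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,font=\footnotesize]
\draw[very thick] (0,0)--(0,1) (1,0)--(1,1) (0,2)--(1,2);
\draw[dashed] (0.5,0.5) rectangle (1.5,2.5);
\foreach \x/\y in {0/0,1/0,0/1,0/2} \fill (\x,\y) circle (2.5pt);
\foreach \x/\y in {0/0,1/0,1/1,1/2} \draw (\x,\y) circle (5pt);
\begin{scope}[xshift=3cm]
\draw[very thick] (1,1)--(2,1)--(2,0)--(4,0)--(4,1)--(3,1)--(3,2)--(0,2)--(0,1)--cycle;
\draw[very thick] (3,2)--(4,2);
\draw[dashed] (0.5,0.5) rectangle (2.5,2.5);
\draw[dashed] (1.5,0.5)--(1.5,2.5);
\draw[dashed] (3.5,0.5) rectangle (4.5,2.5);
\foreach \x/\y/\l in {1/1/1,2/1/2,4/1/3,3/1/4,4/2/5,2/2/6,1/2/7,0/1/8}
 \node[circle,draw,fill=white,inner sep=1pt] at (\x,\y) {\l};
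\end{scope}
\end{tikzpicture}
\caption{Views along the temporal axis, with primal defects solid and dual defects at $t=\frac12$ dashed. Left: the CNOT, with dots for input legs and circles for output legs. Right: the lower layer of the distillation network, with its eight rungs numbered.}
\label{fig:plans}
\end{figure}

\begin{theorem}\label{thm:cnot}
The smallest box realising a CNOT between primal qubits has volume 6. If each qubit must leave at the position where it entered, the smallest has volume 12.
\end{theorem}

\begin{IEEEproof}
Take a $2\times3\times1$ box. The target $w$ enters and leaves at $(0,0),(1,0)$. The control $u$ enters at $(0,1),(0,2)$ and leaves at $(1,1),(1,2)$. The primal edges are
\[
(0,0)\text{--}(0,1),\qquad(1,0)\text{--}(1,1),\qquad(0,2)\text{--}(1,2).
\]
The dual defect is the ring through all six dual sites, which encircles the output legs of the control. Write $o_{xy}$ for the output flows. Conservation gives $o_{00}=u+w$, $o_{12}=u$ and $o_{10}+o_{11}=w$. The ring gives $o_{11}=o_{12}$. Hence $o_{11}=u$ and $o_{10}=u+w$, as required. A second layer can move the control back, giving volume 12.

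For the lower bounds, we first show that conservation on a graph cannot by itself give a CNOT. Conservation says only that the legs of each connected component sum to zero. Since the outputs are determined by the inputs, the four output legs lie in different components. None is identically zero, so each of these components contains exactly one of the four input legs. Every output is then a copy of an input, and none equals $u+w$.

If $L_x=1$ or $L_y=1$, the dual sites lie in a plane that no primal defect crosses. They impose no constraint, so there is no CNOT.

In a $2\times2\times2$ box the dual sites are the corners of one cube, centred on the primal site $(1,1,1)$. The edges of $D$ divide its surface into regions, whose boundaries generate the dual cycles. The constraints say that the flow through each region is zero. This is conservation on the graph obtained by splitting $(1,1,1)$ into one vertex per region, so again there is no CNOT. A $2\times2\times1$ box is a special case, by extending the output legs.

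Thus either $L_xL_y\ge6$, or $L_xL_y=4$ and $L_t\ge3$. The volume is at least 6, and is at least 12 unless $L_t=1$.

Finally, suppose that $L_t=1$ and the control stays in place. Only output legs cross the dual layer, so linking numbers depend only on the output. The flow that runs straight along the two control defects has input and output $(1,0)$. The allowed flow with input $(1,1)$ has the same output, so the straight flow is also allowed. This is impossible for a CNOT.
\end{IEEEproof}

\subsection{Large circuits}

We now fix $k\ge2$ and let implied constants depend on $k$. For $m\ge n$ define
\begin{equation}
s=(n^k/m)^{1/(k-1)},\qquad\text{so that}\qquad m(s/n)^k=s .
\end{equation}
We have $1\le s\le n$, and a typical set of $s$ qubits supports about $s$ gates. A cube of side $O(\sqrt s)$ can receive $s$ qubits through its surface and apply $s$ gates to them. This suggests a cost of $\sqrt s$ per gate, which our main theorem confirms.

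\begin{theorem}\label{thm:main}
(a) Every family of $m\ge n$ gates, each on at most $k$ of $n$ qubits, is realised by a geometry of cross-section $O(n)$ and volume $O(m\sqrt s)$. It can be found in deterministic polynomial time.

(b) There are constants $C,\eta>0$ with the following property. If $n$ is large and $Cn\le m\le\binom nk$, then at most a fraction $2^{1-n}$ of the families of $m$ gates of size $k$ can be realised in volume $\eta m\sqrt s/8$ or less.
\end{theorem}

For $k=2$, part (a) gives time $O(\sqrt m)$ on $O(n)$ qubits.

\subsection{The construction}

It suffices to give a circuit of depth $O(m\sqrt s/n)$ on a square grid of $O(n)$ qubits. We use nearest-neighbour CNOTs, preparation of $\ket0$, $X$ measurement, and one phase rotation per gate of $G$. Each of these has a geometry of constant size. Stacking them realises $G$, since each dual ring constrains only the flow in its own CNOT.

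We use the fact that any permutation of an $a\times b$ grid can be performed by $O(a+b)$ layers of nearest-neighbour swaps \cite{ACG94}. To \emph{copy} a qubit will mean to apply a CNOT from it to a qubit in $\ket0$. A copy is \emph{erased} by measuring it in the $X$ basis. This leaves at most a known $Z$ on the original, which commutes with \eqref{eq:U}.

\begin{lemma}\label{lem:local}
Suppose that a $w\times w$ grid holds $N$ data qubits, that its other qubits are in $\ket0$, and that $w^2\ge(k+1)N$. Then any $N$ or fewer gates on the data can be applied in depth $O(w)$.
\end{lemma}

\begin{IEEEproof}
Order the grid along a path that snakes through its rows. Permute so that each data qubit is followed by one blank qubit for each gate containing it. These intervals are disjoint. Each is connected and consists of full rows and at most two partial rows, so it has diameter $O(w)$ in the grid. Copy each data qubit throughout its interval along a breadth-first tree. Permute again so that the copies belonging to each gate are consecutive. Compute their parity with at most $k-1$ CNOTs and rotate it. Then undo all the CNOTs and swaps.
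\end{IEEEproof}

\begin{lemma}\label{lem:half}
If $m\ge n$, at least half of the gates of $G$ can be applied in depth $O(m\sqrt s/n)$ on a square grid of $O(n)$ qubits.
\end{lemma}

\begin{IEEEproof}
\emph{Dividing the work.} Put $\sigma=\lceil s\rceil$ and split the qubits into $B=\lceil n/\sigma\rceil$ blocks of size at most $\sigma$. Then $n/(2s)\le B\le2n/s$. Give each gate a type $(j_1,\dots,j_k)$ listing the blocks of its qubits, repeating an entry if it has fewer than $k$ qubits.

Divide the gates of each type into as few \emph{batches} of at most $\sigma$ gates as possible. There are at most $B^k+m/\sigma=O(B^k)$ batches, because $m/s=(n/s)^k$. Likewise, divide the batches with each prefix $(j_1,\dots,j_{k-1})$ into \emph{jobs} of at most $B$ batches. There are at most $B^{k-1}+O(B^k)/B=O(B^{k-1})$ jobs.

\emph{The machine.} Choose a prime $p$ with $2B<p\le4B$, and let $R=O(B)$ be the least even square exceeding $p$. Form a $\sqrt R\times\sqrt R$ array of patches, each of side $O(\sqrt\sigma)$. It has $O(n)$ qubits. As $\sqrt R$ is even, the patches can be numbered $0,\dots,R-1$ along a cycle of adjacent patches. For a multiplier $a\in\{1,\dots,p-1\}$ to be chosen below, place block $j$ in patch $\pi(j)=aj\bmod p$.

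Each patch has registers for an arriving and a departing block, $k$ registers for copies of blocks, and workspace for Lemma~\ref{lem:local}. In one \emph{step}, every block advances one patch. This is done by routing within pairs of adjacent patches, first along the even edges of the cycle and then along the odd ones. Each patch may then copy its visiting block, apply one batch to its copies, and erase copies. A step has depth $O(\sqrt\sigma)$.

\emph{The schedule.} A \emph{round} assigns at most one job to each patch and lasts three revolutions of $R$ steps. During the first, each patch copies the blocks $j_1,\dots,j_{k-1}$ of its job. Let $\mu_j$ be the number of batches in this job with last index $j$, so that $\sum_j\mu_j\le B$.

During the second revolution each block $j$ visits the patch once. If the patch is idle and $\mu_j>0$, it copies the block, spends $\mu_j$ steps on the corresponding batches, and erases the copy. If the patch is busy, those batches are dropped. The third revolution lets the patches finish and erase all their copies.

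All the jobs are assigned within $O(B^{k-2})$ rounds. The depth is $O(B^{k-1}\sqrt\sigma)=O(m\sqrt s/n)$. This absorbs the depth $O(\sqrt n)$ needed to place the blocks and return them.

\emph{The dropped gates.} Choose $a$ uniformly at random. A job drops block $j$ only if $j$ arrives $\delta$ steps after some other block $j'$, with $1\le\delta<\mu_{j'}$. Here $\delta$ is $\pi(j')-\pi(j)$ if this is positive, and $\pi(j')-\pi(j)+R$ otherwise. Since $R\ge p$, in both cases $\delta$ is at least $a(j'-j)\bmod p$. This residue is uniform on $\{1,\dots,p-1\}$. Each gate is therefore dropped with probability at most
\[
\sum_{j'}\frac{\mu_{j'}}{p-1}\le\frac12 .
\]
Some $a$ drops at most half of the gates, and we find it by trying all $p-1$ values.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
The gates commute, so we may apply Lemma~\ref{lem:half} repeatedly to those that remain, recomputing $s$ each time. With $m'$ gates remaining the depth is $O\big(\sqrt n\,(m'/n)^{1-1/(2k-2)}\big)$. The exponent is at least $\frac12$ and $m'$ at least halves each time, so the total depth is $O(m\sqrt s/n)$. When fewer than $n$ gates remain, Lemma~\ref{lem:local} applies them in depth $O(\sqrt n)$.
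\end{IEEEproof}

\subsection{The limit of compaction}

In a general geometry a qubit need not follow any identifiable path, since an edge may carry any parity. We therefore argue with ranks. Write $r(S)$ for the rank over $\F$ of a set $S$ of gates, and $S^\perp$ for the space of vectors orthogonal to all of them. The gates of $S$ touch at most $k\,r(S)$ qubits, because a basis chosen from $S$ touches the same qubits as $S$.

Assign each injection point to the cell containing the endpoint of its edge with the smaller coordinate. Each cell receives at most three. For a sub-box $Q$, let $S_Q$ be the set of gates assigned to its cells.

\begin{lemma}\label{lem:area}
Suppose that a geometry realises $G$, and that $Q$ meets the rest of the box in $A$ cell faces. Then
\begin{equation}\label{eq:area}
r(S_Q)+r(G\setminus S_Q)-r(G)\le4A .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Join the two legs of each input and output qubit by a closing edge just outside the box. Allowed flows become closed cycles, and $\lk$ is their ordinary linking number modulo 2. Let $\hat Q$ be the union of the cubes $(x,y,t)+[-\frac14,\frac34]^3$ over the cells of $Q$, extended to infinity through each face lying on the outside of the box. This region is convex. Its boundary is crossed by no legs, and by at most $A$ edges of $P$, $2A$ closing edges and $A$ edges of $D$.

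Consider an allowed flow $f$ that vanishes on all crossing primal edges, including closing edges. This is at most $3A$ linear conditions. Then $f=f_1+f_2$, where $f_1$ and $f_2$ are cycles inside and outside $\hat Q$. A dual cycle that avoids the crossing edges splits in the same way, as $\gamma=\gamma_1+\gamma_2$. A cycle inside a convex region bounds a surface there, so it is unlinked from every cycle outside. Therefore
\[
\lk(f_1,\gamma)=\lk(f_1,\gamma_1)=\lk(f,\gamma_1)=0 .
\]
Such $\gamma$ form a subspace of codimension at most $A$ among dual cycles. Hence at most $A$ further linear conditions on $f$ make $f_1$ allowed, and then $f_2$ is allowed too.

The flow $f_1$ vanishes on $G\setminus S_Q$, so its input lies in $(G\setminus S_Q)^\perp$. Similarly the input of $f_2$ lies in $S_Q^\perp$. Since allowed flows map onto all inputs, the sum of these two spaces has dimension at least $n-4A$. Its dimension is $n-r(S_Q)-r(G\setminus S_Q)+r(G)$.
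\end{IEEEproof}

We now show that a small geometry would give a short description of a small set containing all of $G$. Few families have such a description.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
Put
\[
\varepsilon=\frac1{4(2k)^k},\qquad\eta=\frac1{4(128k)^k}.
\]
Since $s/n=(n/m)^{1/(k-1)}$, we can choose $C\ge4/\eta$ so that $m\ge Cn$ implies
\begin{gather}
64s\le\varepsilon n/4,\qquad4^ne^{-\varepsilon m/40}\le2^{-n},\label{eq:c1}\\
n+2kn\big(1+2\log_2(m/n)\big)\le m/4 .\label{eq:c2}
\end{gather}
Let $G$ be a uniformly random family of $m$ sets of size $k$.

\emph{Step 1: $G$ is well connected.} Call $z\in\F^n$ \emph{mixed} if it has at least $\varepsilon n/10$ zeros and at least $\varepsilon n/10$ ones. Call $G$ \emph{good} if, for every mixed $z$ and every set $U$ of at most $n/2$ qubits, some $g\in G$ has $g\not\subseteq U$ and $g\cdot z=1$.

Given $z$ and $U$, we obtain such a set by choosing its first element outside $U$, the next $k-2$ freely, and the last to fix the parity. This gives at least $(n/2)(n-k)^{k-2}(\varepsilon n/10-k)$ ordered choices. For large $n$, at least a fraction $\varepsilon/40$ of all $k$-sets therefore qualify, and $G$ misses them all with probability at most $e^{-\varepsilon m/40}$. By a union bound and \eqref{eq:c1}, $G$ fails to be good with probability at most $2^{-n}$.

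\emph{Step 2: cutting the box.} Suppose that a good $G$ is realised in volume at most $\eta m\sqrt s/8$. Enlarge the box, extending the legs, until its sides are powers of two and its volume $V$ satisfies $\eta m\sqrt s/2<V\le\eta m\sqrt s$. Recursively halve a longest side to obtain a binary tree of sub-boxes.

Consider a sub-box of volume $q$. If one of its faces is internal, the side perpendicular to that face has been halved, so its length is at least half that of each other side. This length is thus at least $(q/4)^{1/3}$. Summing over six faces gives $A\le6\cdot4^{1/3}q^{2/3}\le10q^{2/3}$. With $d_Q=r(G)-r(G\setminus S_Q)$, Lemma~\ref{lem:area} becomes
\begin{equation}\label{eq:rank}
r(S_Q)\le40q^{2/3}+d_Q .
\end{equation}
The number $d_Q$ is the dimension of the space of words $(g\cdot z)_{g\in G}$ supported on $S_Q$. Hence $d_Q\le r(S_Q)$, and $\sum d_Q\le n$ over any collection of disjoint sub-boxes.

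Let $v$ be the power of two in $[s^{3/2},2s^{3/2})$. As $m\ge4n/\eta$, we have $v\le V$. Call the sub-boxes of volume $v$ the \emph{leaves}. Their number $\ell=V/v$ depends only on $n$, $m$ and $k$, and
\begin{equation}\label{eq:leaf}
\ell\le\eta m/s,\qquad40v^{2/3}\le64s .
\end{equation}

\emph{Step 3: every leaf has $r(S_Q)\le\varepsilon n$.} Otherwise, continue down the tree from that leaf, always taking the half of larger rank. The rank falls by at most a factor of two at each stage, and is at most three in a single cell. We therefore reach a sub-box whose gate set $S$ has $\varepsilon n/2<r(S)\le\varepsilon n$. These gates touch a set $U$ of at most $k\varepsilon n\le n/2$ qubits.

By \eqref{eq:c1}, \eqref{eq:rank} and \eqref{eq:leaf}, $r(G\setminus S)<n-\varepsilon n/4$. The space $(G\setminus S)^\perp$ then takes all possible values on some set of more than $\varepsilon n/4$ coordinates, so it contains a mixed vector $z$. Every gate with $g\cdot z=1$ lies in $S$, and hence within $U$. This contradicts goodness.

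\emph{Step 4: the leaves cover few $k$-sets.} Let $U_Q$ be the set of qubits touched by $S_Q$. For a leaf, $|U_Q|\le k(64s+d_Q)$ and $d_Q\le\varepsilon n$. Using $ms^{k-1}=n^k$, the fraction of all $k$-sets contained in $U_Q$ for some leaf $Q$ is at most
\begin{align*}
\sum_{\rm leaves}\Big(\frac{|U_Q|}n\Big)^k
&\le\Big(\frac{2k}n\Big)^k\Big(\ell(64s)^k+n(\varepsilon n)^{k-1}\Big)\\
&\le(128k)^k\eta+(2k)^k\varepsilon^{k-1}\le\tfrac12 .
\end{align*}
All the gates of $G$ are among these covered sets.

\emph{Step 5: the cover has a short description.} At height $i$ above the leaves there are $\ell/2^i$ sub-boxes, each of volume $2^iv$. Since $\ell\le m/s\le(m/n)^2$, there are at most $h=1+2\log_2(m/n)$ levels. Summing \eqref{eq:rank} over the leaves and their ancestors gives
\[
\sum_Q|U_Q|\le k\Big(64s\ell\sum_{i\ge0}2^{-i/3}+nh\Big)\le k(320\eta m+nh).
\]
Describe the set at the root with $n$ bits. Describe each other $U_Q$ as a subset of its parent's set, with one bit for each element of that set. This code is prefix-free. By \eqref{eq:c2} and $640k\eta\le\frac14$, its length is at most
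\[
n+2\sum_Q|U_Q|\le m/2 .
\]
Thus at most $2^{m/2}$ covers arise, over all good families and all their small geometries. By Step 4, a random $G$ lies within any one of them with probability at most $2^{-m}$. The probability that $G$ has a small geometry is therefore at most $2^{-n}+2^{-m/2}\le2^{1-n}$.
\end{IEEEproof}

Theorem~\ref{thm:main} is not specific to defects. Part (a) is an ordinary nearest-neighbour circuit. For part (b), the left side of \eqref{eq:area} is the base-2 logarithm of the Schmidt rank of $\sum_z\ket{(g\cdot z)_{g\in G}}$ across the boundary of $Q$. It is $O(A)$ in any scheme that produces this state with a bounded number of qubits crossing each cell face. If each cell holds a bounded number of injections, the proof applies with different constants. This includes lattice surgery \cite{HFDM12}.

\section{An example of a distillation circuit}

We finish with the larger circuit of \cite{DN12}, the 15-to-1 protocol of Bravyi and Kitaev \cite{BK05}. Its defect network prepares a Bell pair with one half encoded in the 15-qubit Reed--Muller code \cite{RHG07}:
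\begin{equation}\label{eq:rm}
\sum_{u\in\F}\ \sum_{z\in\F^4}\ket u_{\rm output}\bigotimes_{g\in\F^4\setminus\{0\}}\ket{u+g\cdot z}_g .
\end{equation}
Our layout runs through these parities in Gray-code order, a familiar device in the synthesis of diagonal gates \cite{WGMA14}. Two of its dual rings share a side, as in bridging \cite{FD12}.

\begin{theorem}
The state \eqref{eq:rm}, on one output qubit and 15 injection points, is prepared by a geometry of volume 30.
\end{theorem}

\begin{IEEEproof}
Take a $5\times3\times2$ box (Fig.~\ref{fig:plans}, right). In both primal layers draw the closed loop with successive corners
\[
(0,1),\,(2,1),\,(2,0),\,(4,0),\,(4,1),\,(3,1),\,(3,2),\,(0,2),
\]
together with the spur $(3,2)$--$(4,2)$. Join the layers by eight \emph{rungs}, with flows $\rho_1,\dots,\rho_8$, at
\[
(1,1),\,(2,1),\,(4,1),\,(3,1),\,(4,2),\,(2,2),\,(1,2),\,(0,1).
\]
They meet each loop in this order, the fifth through the spur, and divide it into eight arcs. In the upper layer, replace the arc $(1,1)$--$(2,1)$ by output legs at its two ends. Conservation makes these legs carry equal flow, so they act as the missing arc. Mark one edge in each of the other 15 arcs.

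Write $[i,j]$ for the position $(i+\frac12,j+\frac12)$. In the lower dual layer draw the three rectangles with opposite corners $[i,0]$ and $[i+1,2]$, for $i=0,1,3$. Add two arches, each of which rises to the upper dual layer, follows a path there and descends. The first runs straight from $[1,1]$ to $[3,1]$. The second runs from $[0,1]$ through $[0,2]$ and $[4,2]$ to $[4,1]$.

The dual graph has four independent cycles. The rectangles give
\[
\rho_1=\rho_7,\qquad\rho_2=\rho_6,\qquad\rho_3=\rho_5 .
\]
The fourth cycle consists of both arches and the halves $j\ge1$ of the rectangles $i=0$ and $i=3$. It bounds a surface made of three parts:
\begin{itemize}
\item the two lower squares pierced by rungs 7 and 5;
\item the two vertical squares centred on $(1,\frac32,1)$ and $(4,\frac32,1)$;
\item the upper rectangle with corners $[0,1]$ and $[4,2]$.
\end{itemize}
No primal edge or leg pierces the last two parts, so the constraint is $\rho_7=\rho_5$. Conservation on either loop gives $\sum_i\rho_i=0$, and hence $\rho_4=\rho_8$. The allowed rung flows are therefore exactly
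\[
(\rho_1,\dots,\rho_8)=(a,b,a,c,a,b,a,c),\qquad a,b,c\in\F .
\]

Each loop has one further free bit. Let the arc between rungs 1 and 2 carry $u$ in the upper layer and $u+d$ in the lower. The successive upper arcs then carry $u$ plus
\[
0,\ \ b,\ \ a+b,\ \ a+b+c,\ \ b+c,\ \ c,\ \ a+c,\ \ a ,
\]
and the lower arcs carry the same values plus $d$. These are the sixteen parities $u+g\cdot z$ with $z=(a,b,c,d)$, and $g=0$ is the output.
\end{IEEEproof}

As a check, the 15 marked flows have weight 0 or 8 when $u=0$, and weight 15 or 7 when $u=1$. Setting every $\theta_g=-\pi/4$ in \eqref{eq:rule} gives the output $\ket0+e^{i\pi/4}\ket1$. Since the whole state \eqref{eq:rm} is reproduced, injection errors have their usual syndromes.

The figure of 30 counts the defect network with one edge for each injection point. It reserves no room for phase corrections that depend on measurement outcomes. The layout of volume 125 in \cite{HEMN20} does reserve such room, so the two figures should not be read as the costs of equivalent complete factories. We do not claim that 30 is optimal.

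\section{Conclusion}

We have found the smallest box for the topological CNOT, reduced the 15-to-1 network to 30 cells, and determined the volume of generic circuits of commuting few-qubit phase gates up to a constant factor. The last result shows that routing each layer optimally can still waste a polynomial factor. A compiler does better by treating all the commuting layers together.

The constants in Theorem~\ref{thm:main} have not been optimised, and we make no claim about the size at which the construction overtakes existing compilers. The lower bound takes the list of injected rotations as given, so it does not exclude savings from identities that hold only for special angles. It would be interesting to know whether a comparable saving is possible for deep circuits of non-commuting CNOTs.

\end{document}
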